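\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hur}{\mathcal{H}}

\begin{document}
\title{A short proof of Scherer's congruences for the Romik sequence of Taylor coefficients of the Jacobi theta constant $\theta_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Romik's integers $(d(n))_{n=0}^\infty=1,1,-1,51,849,\dots$ encode the Taylor expansion of $\theta_3$ at $x=1$. Scherer proved that they are odd, that $d(n)\equiv(-1)^{n+1}$ (mod 5) for $n\geq1$, and that each prime $p\equiv3$ (mod 4) divides $d(n)$ for $n>(p^2-1)/2$. We give a short proof of all three statements, starting from the definition of $d(n)$. They all follow from the differential equation $y''=1-6y^2$ and the Leibniz rule. The same proof lowers the threshold $(p^2-1)/2$ to $(p^2-1)/4$, which is best possible.
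\end{abstract}

\section{Introduction}
\subsection{The Romik sequence and the main result}
The subject of this paper is the sequence
\[
(d(n))_{n=0}^\infty=1,\,1,\,-1,\,51,\,849,\,-26199,\,1341999,\dots,
\]
introduced by Romik \cite{Romik}. Our aim is a short proof of the following.

\begin{theorem}\label{main}
The numbers $d(n)$ are integers, and
\begin{itemize}
\item[(i)] $d(n)$ is odd for every $n\geq 0$;
\item[(ii)] $d(n)\equiv(-1)^{n+1}\pmod 5$ for every $n\geq1$;
\item[(iii)] $d(n)\equiv 0\pmod p$ for every prime $p\equiv3\pmod 4$ and every $n>\frac{p^2-1}{4}$.
\end{itemize}
\end{theorem}

Integrality is due to Romik. The congruences are the main theorem of Scherer \cite{Scherer}, except that (iii) is proved there in the smaller range $n>\frac{p^2-1}{2}$.

To define the sequence, let
\[
\theta_3(x)=\sum_{m\in\Z}e^{-\pi m^2x}\qquad(\operatorname{Re}x>0).
\]

\begin{definition}[Romik~\cite{Romik}]\label{def}
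Put $A=\theta_3(1)$, $\Phi=\frac{\Gamma(1/4)^8}{128\pi^4}$, and
\[
\sigma(t)=\frac{1}{\sqrt{1+t}}\,\theta_3\left(\frac{1-t}{1+t}\right)\quad(|t|<1),
\qquad\quad
d(n)=\frac{\sigma^{(2n)}(0)}{A\Phi^n}.
\]
\end{definition}

Clearly $d(0)=1$. Jacobi's identity $\theta_3(1/x)=\sqrt{x}\,\theta_3(x)$ says that $\sigma$ is an even function.

\subsection{Earlier work}
Romik found a recurrence $d(n)=v(n)-\sum_{k=1}^{n-1}r(n,k)d(k)$. Here $v(n)$ is itself defined recursively, and the array $r(n,k)$ is built from a further recursive sequence $u(n)$. Scherer's proof studies each of $u$, $v$ and $r$ modulo $p$. It writes $r(n,k)$ as a sum over partitions, estimates the valuations of the terms by digit sums, and for $p=5$ uses Frobenius's theorem on the equation $x^5=1$ in the symmetric group.

Wakhare \cite{Wakhare} extended that method to all primes $p\equiv1$ (mod 4). Krattenthaler and M\"uller \cite{KM} treated all prime powers by a $p$-adic analysis of $u$, $v$ and the inverse of the array $r$. They also observed that computer data suggest room for improving their bounds by a factor of about $2$. By a different route, Guerzhoy, Mertens and Rolen \cite{GMR} studied periodicity at split primes for general modular forms of half-integer weight.

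The proof below does not use Romik's recurrence or any result of these papers. Its starting point is closest to the work of Wakhare and Vignat \cite{WV}. Building on a Hermite polynomial identity of Romik \cite[Prop.~10]{Romik}, they expressed the $d(n)$ as moments whose cumulants are Taylor coefficients of the square of a Jacobi elliptic function. Theorem \ref{thm:ode} below is essentially that fact in another form, and we prove it directly.

The arithmetic tools are also old. The ring of series that we use comes from Hurwitz \cite{Hurwitz}. Congruence \eqref{eq:hasse} reflects the classical fact that, in characteristic $p$, the $p$th power of the invariant derivation on an elliptic curve is a multiple of that derivation, the multiplier being the Hasse invariant \cite[\S12.4]{KatzMazur}. Carlitz \cite{Carlitz} obtained congruences of this kind for the Jacobi elliptic functions. Our contribution is to carry this congruence from the elliptic function over to the generating function of the $d(n)$, where it gives Theorem \ref{main} at once.

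\subsection{A generating function and a differential equation}
The key is to attach $d(n)$ to $z^{4n}/(4n)!$, although Definition \ref{def} suggests $z^{2n}/(2n)!$. Throughout the paper we write
\[
F(z)=\sum_{n=0}^\infty d(n)\frac{z^{4n}}{(4n)!},\qquad h=\frac{F'}{F},\qquad y=h'.
\]
Since $F$ is a power series in $z^4$ with constant term $1$, the series $h$ is odd, and
\begin{equation}\label{eq:support}
y^{(m)}(0)=0\quad\text{unless } m\equiv2\pmod 4.
\end{equation}

\begin{theorem}\label{thm:ode}
The series $y$ satisfies
\begin{equation}\label{eq:ode}
y''=1-6y^2.
\end{equation}
\end{theorem}

Besides Jacobi's identity, the proof uses two standard facts about the square lattice $\Z[i]$. Let $\omega=\frac{1+i}{2}$.

\begin{itemize}
\item[(a)] The even entire function $\Theta(w)=\sum_{m\in\Z}e^{-\pi m^2+2\pi imw}$ satisfies
\[
\Theta(w+1)=\Theta(w),\qquad \Theta(w+i)=e^{\pi-2\pi iw}\,\Theta(w).
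\]
Its zeros are simple, and they are the points of $\omega+\Z[i]$ (see \cite[\S\S21.11--21.12]{WW}).
\item[(b)] The Weierstrass function $\wp$ of the lattice $\Z[i]$ satisfies
\[
\wp(iw)=-\wp(w),\qquad \wp''=6\wp^2-\frac{g_2}{2},\qquad\text{where } g_2=\frac{\Gamma(1/4)^8}{16\pi^2}
\]
(see \cite[\S\S23.3 and 23.5(iii)]{DLMF}).
\end{itemize}

\subsection{Structure of the paper}
Section \ref{section:formula} proves Theorem \ref{thm:ode} and deduces one congruence for $F^{(p)}$, valid for all odd primes $p$. Sections \ref{section:odd}, \ref{section:five} and \ref{section:vanishing} read off parts (i), (ii) and (iii) of Theorem \ref{main}. The closing remarks, which are not needed for that theorem, show that the range in (iii) is sharp.

\section{A formula for $F^{(p)}$ mod $p$}\label{section:formula}
\subsection{Proof of Theorem \ref{thm:ode}}
We first identify $F$ with a rescaling of the even entire function
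\[
G(w)=e^{\pi w^2/2}\,\Theta(w)=\sum_{k=0}^\infty\gamma_k\frac{w^{2k}}{(2k)!}.
\]
Let $X$ be a standard normal random variable and let $0<t<\frac15$. We have the Gaussian integrals
\[
\E X^{2k}=\frac{(2k)!}{2^kk!},\qquad
\E\, e^{-tX^2/2+bX}=\frac{1}{\sqrt{1+t}}\exp\left(\frac{b^2}{2(1+t)}\right)\quad(b\in\mathbb{R}).
\]
Put $w=iX\sqrt{t/\pi}$. Computing $\E\,G(w)$ once from the Taylor series of $G$ and once from the series for $\Theta$ gives
\[
\sum_{k=0}^\infty\frac{\gamma_k}{k!}\left(\frac{-t}{2\pi}\right)^k
=\frac{1}{\sqrt{1+t}}\sum_{m\in\Z}\exp\left(-\pi m^2+\frac{2\pi m^2t}{1+t}\right)=\sigma(t).
\]
Termwise integration is allowed: since $2|mw|\leq\frac12m^2+2|w|^2$, the sum of the absolute values of the terms of either series for $G(w)$ is at most
\[
\sum_{m\in\Z}e^{-\pi m^2+2\pi|mw|+\pi|w|^2/2}\leq\theta_3(\tfrac12)\,e^{5tX^2/2},
\]
which has finite expectation. Hence $\gamma_k=(-2\pi)^k\sigma^{(k)}(0)$. This is $0$ for odd $k$, and it is $A(4\pi^2\Phi)^nd(n)$ for $k=2n$. Therefore
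\[
G(w)=A\,F(cw),\qquad\text{where } c>0 \text{ and } c^4=4\pi^2\Phi=\frac{g_2}{2}.
\]

Now let $Y(w)=(G'/G)'(w)=c^2y(cw)$. By (a), $Y$ has periods $1$ and $i$, and its poles are the points $w_0\in\omega+\Z[i]$, with principal parts $-(w-w_0)^{-2}$. So $Y(w)+\wp(w+\omega)$ is entire and doubly periodic, hence constant. Both terms vanish at $w=0$: the first by \eqref{eq:support}, and the second because
\[
\wp(\omega)=\wp(\omega-1)=\wp(i\omega)=-\wp(\omega).
\]
Thus $Y(w)=-\wp(w+\omega)$, and (b) gives $Y''=c^4-6Y^2$. Dividing by $c^4$ yields \eqref{eq:ode}. \hfill$\square$

\subsection{Differentiating $p$ times}
Let $\Hur$ be the set of \emph{Hurwitz series}, that is, formal power series $f$ such that $f^{(m)}(0)\in\Z$ for all $m\geq0$. It is closed under differentiation, and it is a ring by the Leibniz rule
\[
(fg)^{(m)}=\sum_{j=0}^m\binom mj f^{(j)}g^{(m-j)}.
\]

We have $y(0)=y'(0)=0$, and \eqref{eq:ode} expresses $y^{(m+2)}(0)$ as an integer polynomial in $y(0),\dots,y^{(m)}(0)$. So $y\in\Hur$ by induction. For instance,
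\begin{equation}\label{eq:values}
y''(0)=1,\qquad y^{(6)}(0)=-6\binom42=-36.
\end{equation}
As $h'=y$ and $h(0)=0$, we also have $h\in\Hur$. The same induction applied to $F'=hF$, $F(0)=1$, gives $F\in\Hur$. This proves that the $d(n)$ are integers.

For a prime $p$ and $f,g\in\Hur$, we write $f\equiv g$ (mod $p$) if $f-g\in p\Hur$. Equivalently, $f^{(m)}(0)\equiv g^{(m)}(0)$ (mod $p$) for all $m$. Such congruences can be added, multiplied and differentiated.

\begin{lemma}\label{lem:tools}
Let $p$ be prime and $f,g\in\Hur$. The following hold modulo $p$.
\begin{itemize}
\item[(i)] $(fg)^{(p)}\equiv f^{(p)}g+fg^{(p)}$.
\item[(ii)] If $r\geq1$, $f^{(r)}\equiv gf$ and $f(0)=\dots=f^{(r-1)}(0)=0$, then $f\equiv0$.
\end{itemize}
\end{lemma}
\begin{proof}
Both parts come from the Leibniz rule. For (i), $p$ divides $\binom pj$ when $0<j<p$. For (ii), $f^{(m+r)}(0)$ is congruent to an integer linear combination of $f(0),\dots,f^{(m)}(0)$, and we use induction on $m$.
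\end{proof}

\begin{theorem}\label{thm:key}
Let $p$ be an odd prime, and put $\alpha=y^{(p+1)}(0)$ and $\beta=y^{(p-1)}(0)$. Then
\[
F^{(p)}\equiv\alpha F'+\beta zF\pmod p.
\]
\end{theorem}
\begin{proof}
Differentiate \eqref{eq:ode} once, and also $p$ times using Lemma \ref{lem:tools} (i):
\[
(y')''=-12y\,y',\qquad (y^{(p)})''\equiv-12y\,y^{(p)}.
\]
So the odd series $S=y^{(p)}-\alpha y'$ satisfies $S''\equiv-12yS$. Also $S(0)=0$ and $S'(0)=\alpha-\alpha y''(0)=0$. By Lemma \ref{lem:tools} (ii), $S\equiv0$. The series $y^{(p-1)}-\alpha y$ has derivative $S$ and constant term $\beta$, so
\begin{equation}\label{eq:hasse}
y^{(p-1)}\equiv\alpha y+\beta.
\end{equation}

Next, differentiate $F'=hF$ $p$ times. Since $h^{(p)}=y^{(p-1)}$, Lemma \ref{lem:tools} (i) and \eqref{eq:hasse} give
\[
(F^{(p)})'\equiv(\alpha y+\beta)F+hF^{(p)}.
\]
The series $T=\alpha F'+\beta zF=(\alpha h+\beta z)F$ satisfies the same equation:
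\[
T'=(\alpha y+\beta)F+hT.
\]
Hence the odd series $R=F^{(p)}-T$ satisfies $R'\equiv hR$ and $R(0)=0$. By Lemma \ref{lem:tools} (ii), $R\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{section:odd}
Modulo $2$, equation \eqref{eq:ode} reads $h'''\equiv1$. As $h(0)=h'(0)=h''(0)=0$, we get $h\equiv\frac{z^3}{3!}$, and so $F'\equiv\frac{z^3}{3!}F$. Taking the derivative of order $4n+3$ at $0$ gives
\[
d(n+1)\equiv\binom{4n+3}{3}d(n)\pmod2\qquad(n\geq0).
\]
The number $\binom{4n+3}{3}=\frac13(4n+3)(2n+1)(4n+1)$ is odd, and $d(0)=1$. So every $d(n)$ is odd. \hfill$\square$

\section{The behavior of $d(n)$ modulo $5$ and other primes $p=4k+1$}\label{section:five}
Let $p=4k+1$ be prime. By \eqref{eq:support} we have $\beta=0$, so Theorem \ref{thm:key} reads $F^{(p)}\equiv\alpha F'$. Taking the derivative of order $4n-1$ at $0$ gives
\begin{equation}\label{eq:split}
d(n+k)\equiv\alpha\,d(n)\pmod p\qquad(n\geq1).
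\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $p=5$ we have $k=1$, and $\alpha=-36\equiv-1$ by \eqref{eq:values}. So $d(n+1)\equiv-d(n)$ (mod 5) for $n\geq1$. It remains to note that $d(1)=(hF)'''(0)=y''(0)=1$.
\end{proof}

\section{Vanishing modulo primes $p=4k+3$}\label{section:vanishing}
\subsection{Proof of Theorem \ref{main} (iii)}
Let $p=4k+3$ be prime. This time \eqref{eq:support} gives $\alpha=0$, so Theorem \ref{thm:key} reads $F^{(p)}\equiv\beta zF$. By Lemma \ref{lem:tools} (i), taking the $p$th derivative commutes modulo $p$ with multiplication by $z$. We can therefore iterate:
\begin{equation}\label{eq:iterate}
F^{(jp)}\equiv\beta^jz^jF\pmod p\qquad(j\geq0).
\end{equation}
Now $z^p=p!\cdot\frac{z^p}{p!}$ lies in $p\Hur$, so the case $j=p$ gives $F^{(p^2)}\equiv0$. Thus $p$ divides $d(n)=F^{(4n)}(0)$ whenever $4n\geq p^2$, that is, whenever $n>\frac{p^2-1}{4}$. This completes the proof of Theorem \ref{main}. \hfill$\square$

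\subsection{Closing remarks}
The two classes of odd primes behave differently because \eqref{eq:support} removes $\beta$ in one case and $\alpha$ in the other. We finish by showing that the remaining constant is never divisible by $p$. This is an instance of the familiar fact that the Eisenstein series $E_{p-1}$ and $E_{p+1}$ have no common zero modulo $p$, but a direct proof is short.

\begin{lemma}\label{lem:unit}
No odd prime $p$ divides both $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
Multiplying \eqref{eq:ode} by $2y'$ and integrating gives $(y')^2=2y-4y^3$. Hence $y^{(2j)}=P_j(y)$, where $P_j\in\Z[x]$ is defined by
\[
P_0=x,\qquad P_{j+1}=(2x-4x^3)P_j''+(1-6x^2)P_j'.
\]
By induction, $P_j$ has leading term $(-1)^j(2j+1)!\,x^{j+1}$.

Suppose that $\alpha\equiv\beta\equiv0$ (mod $p$). Then $y^{(p-1)}\equiv0$ by \eqref{eq:hasse}, so the even series $y^{(p-3)}=P_{(p-3)/2}(y)$ is congruent to a constant. This is a linear relation modulo $p$ among $1,y,\dots,y^{(p-1)/2}$. It is nontrivial, because its last coefficient is $\pm(p-2)!$. However, the lowest term of $y^\ell$ is $\frac{(2\ell)!}{2^\ell}\cdot\frac{z^{2\ell}}{(2\ell)!}$, and $p$ does not divide $(2\ell)!$ when $2\ell<p$. So these powers of $y$ are linearly independent modulo $p$, a contradiction.
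\end{proof}

\begin{corollary}\label{cor:sharp}
Let $p$ be prime.
\begin{itemize}
\item[(i)] If $p\equiv3\pmod 4$, then $d\big(\frac{p^2-1}{4}\big)\equiv-1\pmod p$. In particular, the range in Theorem \ref{main} (iii) is sharp for every such $p$.
\item[(ii)] If $p\equiv1\pmod 4$, then $d\big(n+\frac{(p-1)^2}{4}\big)\equiv d(n)\pmod p$ for all $n\geq1$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (i), Lemma \ref{lem:unit} gives $\beta^{p-1}\equiv1$, so $F^{(p^2-p)}\equiv z^{p-1}F$ by \eqref{eq:iterate}. Taking the derivative of order $p-1$ at $0$, we get $F^{(p^2-1)}(0)\equiv(p-1)!\equiv-1$. In case (ii), the lemma gives $\alpha^{p-1}\equiv1$, and we apply \eqref{eq:split} $p-1$ times.
\end{proof}

Part (i) agrees with the tables in \cite[Conj.~13]{Romik}: for $p=3,7,11$, the last nonzero residue there is $-1$, at $n=2,12,30$ respectively. Part (ii) recovers the period found in \cite{KM} for a prime modulus. The results of \cite{KM} on higher prime powers are not addressed here.

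\end{document}
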